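\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{addendum}[theorem]{Addendum}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{conj*}{Conjecture}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\hh}{\hat h}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\coef}[1]{\langle #1\rangle}

\title{Heights of Salem Points on Drinfeld Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the Lehmer inequality conjectured by Denis for the analogues of Salem numbers on any Drinfeld module of generic characteristic over a global function field: a nontorsion point of degree $d$ with at most $s$ conjugates outside the filled Julia sets has canonical height at least $c(s)/d$. This is deduced from a theorem on all algebraic points, which also shows that the ratio of the Mahler measure to the largest local height tends to infinity as the latter tends to zero.
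\end{abstract}

\section{Main results}

Let $K$ be a global function field of characteristic $p$, and let $\phi$ be a Drinfeld $A$-module over $K$ of generic characteristic. Here $A$ is the ring of functions regular outside one place of a global function field with constant field $\FF_q$. Fix a nonconstant $T\in A$, and let $D$ be the degree of the polynomial $\phi_T(X)$. For a place $v$ of $K$ with residue field of order $q_v$, put $|a|_v=q_v^{-\mathrm{ord}_v(a)}$, and extend this absolute value to a completed algebraic closure $\CC_v$ of $K_v$. The local canonical height is
$$ G_v(z)=\lim_{n\to\infty} D^{-n}\log^+|\phi_{T^n}(z)|_v \qquad (z\in\CC_v). $$
Its zero set, the filled Julia set at $v$, consists of the points with bounded orbit.

Let $x$ be algebraic over $K$ with minimal polynomial $f$. A \emph{conjugate} of $x$ is a pair $(v,\xi)$, where $v$ is a place of $K$ and $\xi\in\CC_v$ is a root of $f$. Roots are counted with multiplicity. The conjugate has height $G_v(\xi)$, and it \emph{escapes} if this height is positive. Only finitely many conjugates escape. We list their heights as
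$$ \lambda_1(x)\geq\lambda_2(x)\geq\cdots $$
and continue the list with zeros. The logarithmic Mahler measure of $x$ is
$$ \mu(x)=\sum_{i\geq1}\lambda_i(x)=[K(x):K]\,\hh(x), $$
where $\hh$ is the canonical height of Denis \cite{Denis}, normalised relative to $K$. It vanishes exactly on the torsion points.

A Salem number has a single conjugate outside the closed unit disc, whatever its degree. The points with a bounded number of escaping conjugates are the counterpart of these numbers for $\phi$, and our first theorem bounds their Mahler measure away from zero.

\begin{theorem}\label{ThmSalem}
Let $\phi$ be a Drinfeld module of generic characteristic over a global function field $K$. For every integer $s\geq1$ there is a constant $c=c(\phi,K,s)>0$ such that
$$ \hh(x)\geq\frac{c}{[K(x):K]} $$
for every nontorsion point $x\in\overline K$ with at most $s$ escaping conjugates.
\end{theorem}

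There is no hypothesis on the rank, the endomorphisms or the reductions of $\phi$, and $x$ may be inseparable. The theorem is a special case of the following statement about all points.

\begin{theorem}\label{ThmSpread}
Let $\phi$ be a Drinfeld module of generic characteristic over a global function field $K$. For every integer $B\geq1$ there are an integer $s\geq1$ and a constant $c>0$ such that every nontorsion point $x\in\overline K$ with $\mu(x)<c$ satisfies
$$ \lambda_1(x)+\dots+\lambda_s(x)>B\,\lambda_1(x). $$
\end{theorem}

The hypothesis of Theorem~\ref{ThmSalem} does not bound the degree, and its dependence on the degree cannot be improved in general.

\begin{addendum}\label{AddSharp}
The Carlitz module over $\FF_q(T)$ has nontorsion points $x$ of arbitrarily large degree with at most $q-1$ escaping conjugates and $\mu(x)\leq2\log q$.
\end{addendum}

Section~\ref{SecCons} derives Theorem~\ref{ThmSalem} and two corollaries from Theorem~\ref{ThmSpread}, and compares them with earlier work. Section~\ref{SecPrel} describes the sets on which $G_v$ is small, and Section~\ref{SecNorm} constructs monic polynomials of small norm on these sets. The main step is Section~\ref{SecRigid}. There we consider polynomials over $K$ whose roots, with controlled exceptions, have height at most $1/N$. Suitable products of their powers have balanced zeros and poles near the Julia sets, and the product formula leaves only $\exp(O(N))$ possibilities for the first $N$ coefficients of such a product. It follows that the escaping roots of these polynomials can differ at only $O(N)$ scales in a certain range. In Section~\ref{SecProof} we show that the multiples $\phi_a(x)$ of a point violating Theorem~\ref{ThmSpread} would differ at more scales than that, and we prove Addendum~\ref{AddSharp}. Three general ultrametric lemmas are collected in the appendix.

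\section{Consequences for the Lehmer problem}\label{SecCons}

\begin{proof}[\textbf{Proof of Theorem~\ref{ThmSalem}}]
Take the constant $c$ of Theorem~\ref{ThmSpread} for $B=s$. If $x$ has at most $s$ escaping conjugates, no partial sum of the $\lambda_i(x)$ exceeds $s\lambda_1(x)$. Hence $x$ is torsion or $\mu(x)\geq c$.
\end{proof}

The number $\lambda_1(x)$ corresponds to the logarithm of the house of an algebraic integer. The trivial inequality $\mu(x)\geq\lambda_1(x)$ can be improved by an unbounded factor.

\begin{cor}\label{CorHouse}
As $x$ runs over the nontorsion points of $\overline K$ with $\lambda_1(x)\to0$, we have $\mu(x)/\lambda_1(x)\to\infty$.
\end{cor}
\begin{proof}
For every $B$, Theorem~\ref{ThmSpread} gives $\mu(x)\geq\min\{c,B\lambda_1(x)\}$.
\end{proof}

\begin{cor}
For every $s$ there is a radius $r>0$ with the following property. If all conjugates of $x\in\overline K$ lie in the filled Julia sets, except possibly for $s$ conjugates of absolute value at most $r$, then $x$ is torsion.
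\end{cor}
\begin{proof}
Each $G_v$ is continuous and vanishes at $0$, and all but finitely many $G_v$ vanish on the closed unit disc. For small $r$, the measure $\mu(x)$ is therefore less than the constant of Theorem~\ref{ThmSalem}.
\end{proof}

These results concern the following analogue of Lehmer's problem.

\begin{conj*}[Denis \cite{Denis}]
There is a constant $c=c(\phi,K)>0$ with $\hh(x)\geq c/[K(x):K]$ for every nontorsion point $x\in\overline K$.
\end{conj*}

For separable points of degree $d$ on the Carlitz module, Denis \cite{Denis} proved $\mu(x)\gg(\log\log d/\log d)^3$, which has the shape of Dobrowolski's bound \cite{Dobrowolski}. Demangos \cite{Demangos} obtained bounds of this type for modules with sufficiently many supersingular primes. Bosser and Galateau \cite{BG} improved the estimates in the case of complex multiplication, and proved a bound polynomial in $1/d$ for arbitrary modules. All these lower bounds for $\mu(x)$ tend to zero as $d$ grows. The conjectured inequality itself is known for special extensions $K(x)/K$. David and Pacheco \cite{DP} proved a stronger one for abelian extensions, and \cite{BG} settles purely inseparable extensions when $\phi$ has a supersingular prime. Theorem~\ref{ThmSalem} places no condition on the Galois group or the degree.

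Theorem~\ref{ThmSalem} is not a local statement. Ghioca \cite{Ghioca} showed that in generic characteristic a local height can be positive and arbitrarily small, even for points of bounded degree. So the few escaping conjugates cannot be bounded on their own, and the proof has to use the many conjugates which do not escape. For the multiplicative group over $\mathbf{Q}$, the case $s=1$ of Theorem~\ref{ThmSalem} would answer Salem's question whether the Salem numbers are bounded away from $1$. See \cite{Salem}, and \cite{CGL} for a recent discussion of that problem.

We do not prove the conjecture of Denis in full. It amounts to the growth rate $\mu(x)/\lambda_1(x)\gg1/\lambda_1(x)$ in Corollary~\ref{CorHouse}, whereas our proof is by contradiction and gives neither a rate nor an explicit value of $c(\phi,K,s)$.

Several ingredients of the proof have classical sources. Salem \cite{Salem} showed that the set of Pisot numbers is closed by studying bounded rational functions with integral expansions and few poles. It is also a classical observation that Salem numbers close to $1$ would have densely spaced powers. Integral power series formed from the characteristic polynomials of powers of a point are the basis of Dimitrov's proof of the Schinzel--Zassenhaus conjecture \cite{Dimitrov}. Section~\ref{SecNorm} uses Bhargava's orderings \cite{Bhargava} and products indexed by digits. The latter go back to Carlitz \cite{Carlitz} and were applied to canonical heights by Mello \cite{Mello}.

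\section{Notation and preliminaries}\label{SecPrel}

We first reduce Theorem~\ref{ThmSpread} to the case where $\phi_T$ is monic. Let $K'/K$ be separable of degree $t$. The minimal polynomial of $x$ over $K'$ divides $f$. Thus every conjugate over $K'$ comes from a conjugate over $K$, with its height multiplied by a local degree between $1$ and $t$. Each conjugate over $K$ is used at most $t$ times. Each value of the height is used at least once, because every place of $K(x)$ extends to $K'(x)$. Marking the quantities over $K'$ by a prime, we get
$$ \lambda_1'\geq\lambda_1,\qquad \lambda_1'+\dots+\lambda_s'\leq t^2(\lambda_1+\dots+\lambda_s),\qquad \mu'\leq t^2\mu. $$
So the theorem over $K'$ for $t^2B$ implies the theorem over $K$ for $B$. After adjoining a $(D-1)$-th root of the leading coefficient, a scaling of the coordinate makes $\phi_T$ monic. This isomorphism preserves the local heights. \emph{From now on $\phi_T$ is monic.}

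Only the subring $\FF_q[T]$ of $A$ will be used. Let $\theta\in K$ be the coefficient of $X$ in $\phi_T$. It is transcendental over $\FF_q$, and the derivative of $\phi_a(X)$ is $a(\theta)$ for $a\in\FF_q[T]$. Let $S$ be the finite set of places at which some coefficient of $\phi_T$ has a pole. Put
$$ \Theta_v=\max\{1,|\theta|_v\},\qquad H=\sum_{v\in S}\log\Theta_v>0. $$
Fix a power $R\geq3$ of $p$ which bounds the absolute values of all coefficients of $\phi_T$ at all places. Constants said to depend on $\phi$ may also depend on $K$, $T$ and $R$. We drop the index of $|\cdot|_v$ when the place is clear, and all discs are closed.

For $v\notin S$ we have $G_v(z)=\log^+|z|$. For $v\in S$, the leading term of $\phi_T(z)$ dominates when $|z|>R$, and $|\phi_T(z)|\leq R^D$ otherwise. Hence
\begin{equation}\label{Gbig}
G_v(z)=\log|z|\quad\text{if }|z|>R,\qquad G_v(z)\leq\log R\quad\text{if }|z|\leq R.
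\end{equation}
The function $G_v$ takes the same value on elements conjugate over $K_v$. For $0\neq a\in\FF_q[T]$ it satisfies\footnote{See \cite{Poonen} for the basic properties of the local heights.}
\begin{equation}\label{Grules}
G_v(z\pm z')\leq\max\{G_v(z),G_v(z')\},\qquad G_v(\phi_a(z))=D^{\deg a}\,G_v(z).
\end{equation}
For $v\in S$ and $n\geq1$, define the additive group
$$ U_{v,n}=\{z\in\CC_v: G_v(z)\leq D^{-n}\log R\}. $$
By (\ref{Gbig}) and (\ref{Grules}), it lies in the disc $|z|\leq R$, and it equals $\{z:|\phi_a(z)|\leq R\}$ for every $a$ of degree $n$.

\begin{prop}\label{PropDiscs}
The group $U_{v,n}$ is the union of at most $D^n$ discs of a common radius $\delta_{v,n}$, and
$$ R^{-1}\Theta_v^{-n}\leq\delta_{v,n}\leq R\,\Theta_v^{-n}. $$
In particular, $|z|_v\leq R^{-1}e^{-Hn}$ implies $G_v(z)\leq D^{-n}\log R$.
\end{prop}
\begin{proof}
Let $\delta=\delta_{v,n}$ be the radius for which $\phi_{T^n}$ has Gauss norm $R$ on the disc $\Delta=\{|z|\leq\delta\}$. Then $\phi_{T^n}$ maps $\Delta$ onto the disc $|z|\leq R$. Thus $\Delta$ is the largest disc about $0$ in $U_{v,n}$, and $U_{v,n}=\Delta+\ker\phi_{T^n}$. The upper bound follows from $\delta\leq R$ and $|\theta|^n\delta\leq R$. For $|z|\leq R^{-1}$ we have $|\phi_T(z)|\leq\Theta_v|z|$. So the disc of radius $R^{-1}\Theta_v^{-n}$ about $0$ lies in $U_{v,n}$, which gives the lower bound. The last assertion follows from $\Theta_v\leq e^H$.
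\end{proof}

\section{Monic polynomials with small norm}\label{SecNorm}

The product of the radii $\delta_{v,n}$ over $v\in S$ is about $e^{-Hn}$. In this section we find, in most degrees below $D^n$, monic polynomials whose norms on the sets $U_{v,n}$ have a product much smaller than $e^{Hn}$. We write $\|h\|_U$ for the supremum of $|h|$ on a set $U$.

\begin{prop}\label{PropBlock}
There is an integer $\ell\geq1$ with the following property, where $Q=D^\ell$. For $v\in S$ and $0\leq j<Q$ there are monic polynomials $P_{v,j}\in\CC_v[X]$ of degree $j$, with all roots in the disc $|z|\leq R$, such that
$$ \frac1Q\sum_{j=0}^{Q-1}\sum_{v\in S}\log\|P_{v,j}\|_{U_{v,\ell}}\leq\frac35\,\ell H. $$
\end{prop}
\begin{proof}
Choose $\ell$ with $2|S|\log R\leq\ell H/10$ and $q^\ell>q_v$ for all $v\in S$. Let $a\in\FF_q[T]$ be monic and irreducible of degree $\ell$. It has no root in the residue field of any $v\in S$, so $|a(\theta)|_v=\Theta_v^\ell$ for all $v\in S$.

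Fix $v$. The polynomial $\phi_a$ is monic with $Q$ distinct roots. Order them as $\zeta_0,\dots,\zeta_{Q-1}$ in such a way that
$$ P_{v,j}=\prod_{i<j}(X-\zeta_i) $$
attains its largest absolute value on $\ker\phi_a$ at $\zeta_j$. This can be done one root at a time. We have
$$ \prod_{j}|P_{v,j}(\zeta_j)|=\prod_{i<j}|\zeta_j-\zeta_i|=\prod_j|\phi_a'(\zeta_j)|^{1/2}=\Theta_v^{\ell Q/2}. $$
Lagrange interpolation gives
$$ P_{v,j}(z)=\sum_i P_{v,j}(\zeta_i)\,\frac{\phi_a(z-\zeta_i)}{a(\theta)\,(z-\zeta_i)}. $$
For $w\in U_{v,\ell}$ we have $|\phi_a(w)/w|\leq R/\delta_{v,\ell}$. This is clear if $|w|\geq\delta_{v,\ell}$, and otherwise it follows from the maximum principle for the polynomial $\phi_a(X)/X$. Proposition~\ref{PropDiscs} now yields $\|P_{v,j}\|_{U_{v,\ell}}\leq R^2|P_{v,j}(\zeta_j)|$. Hence the average in question is at most $\ell H/2+2|S|\log R$.
\end{proof}

We fix $\ell$ and $Q$. For an integer $k\geq1$ we shall always write
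$$ n=\ell k,\qquad N=Q^k=D^n. $$

\begin{lemma}\label{LemNorm}
There is a constant $\kappa>0$, depending only on $\phi$, with the following property. For $k\geq1$, $v\in S$ and $0\leq m<N$ there are a monic polynomial $h_{v,m}\in\CC_v[X]$ of degree $m$ and a real number $\beta_{v,m}\geq e^{-\kappa k}$ such that
\begin{itemize}
\item[\textup{(a)}] $\|h_{v,m}\|_{U_{v,n}}\leq\beta_{v,m}$,
\item[\textup{(b)}] $\log|h_{v,m}(z)|\leq NG_v(z)+\kappa k$ for all $z\in\CC_v$,
\item[\textup{(c)}] the numbers $E_m=\max\{0,\ \sum_{v\in S}\log\beta_{v,m}-\frac45Hn\}$ satisfy $\sum_{m<N}E_m\leq\kappa N$.
\end{itemize}
\end{lemma}
\begin{proof}
Write $m=\sum_{i<k}j_iQ^i$ with digits $0\leq j_i<Q$, and put
$$ h_{v,m}=\prod_{i<k}P_{v,j_i}\big(\phi_{T^{\ell i}}(X)\big),\qquad \beta_{v,m}=\prod_{i<k}\|P_{v,j_i}\|_{U_{v,\ell}}. $$
The factors of $\beta_{v,m}$ come from a fixed finite set of positive numbers, which gives its lower bound. For $i<k$, the polynomial $\phi_{T^{\ell i}}$ maps $U_{v,n}$ into $U_{v,\ell}$. This proves (a). By (\ref{Gbig}) we have $\log|P_{v,j}(w)|\leq j\,(G_v(w)+\log R)$. With (\ref{Grules}) this gives $\log|h_{v,m}(z)|\leq mG_v(z)+kQ\log R$, and (b) follows.

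For (c), let $m$ be uniformly distributed in $\{0,\dots,N-1\}$. Then $Z=\sum_v\log\beta_{v,m}$ is a sum of $k$ independent copies of a fixed bounded random variable, say of variance $V$. Its mean $\overline Z$ is at most $\frac35Hn$ by Proposition~\ref{PropBlock}. If $E_m>0$, then $Z-\overline Z\geq Hn/5$, and so
$$ E_m\leq Z-\overline Z\leq\frac{5\,(Z-\overline Z)^2}{Hn}. $$
The mean of $E_m$ is therefore at most $5kV/(Hn)=5V/(H\ell)$.
\end{proof}

\section{Polynomials with close escaping roots}\label{SecRigid}

Throughout this section we fix an integer $s\geq1$ and real numbers $0<\varepsilon\leq1/4$ and $\Lambda\geq4\log R$. We put
$$ \kappa_1=2\kappa+\ell H+\log R,\qquad \nu=\lceil2D/\varepsilon\rceil,\qquad W=e^{D\Lambda\nu s}. $$
The phrase ``for large $k$'' means that $k$ exceeds a bound depending only on $\phi$, $s$, $\varepsilon$ and $\Lambda$. In contrast, the constants $C_0$ and $C_1$ below depend on $\phi$ alone. This will be essential in Section~\ref{SecProof}.

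\begin{defn*}
Let $f_0,\dots,f_L\in K[X]$ be monic polynomials of equal degree, with coefficients integral outside $S$. Suppose that their roots at the places of $S$ are numbered by a common finite set $I$. That is, we are given places $v(i)\in S$ and elements $\xi_{l,i}\in\CC_{v(i)}$ for $i\in I$ such that
$$ f_l=\prod_{v(i)=v}(X-\xi_{l,i})\quad\text{in }\CC_v[X]\qquad(v\in S,\ 0\leq l\leq L). $$
These data, together with a partition $I=I_1\cup I_2\cup I_3$, form a \emph{family of level $k$} if the following conditions hold.
\begin{itemize}
\item[(F0)] The height $\gamma_i=G_{v(i)}(\xi_{l,i})$ does not depend on $l$, and $\gamma=\max_i\gamma_i$ lies in $[\Lambda,D\Lambda]$.
\item[(F1)] The set $I_1$ has at most $s$ elements and contains every $i$ with $\gamma_i=\gamma$. For $i\in I_1$ we have $|\xi_{l,i}-\xi_{0,i}|\leq r_i$, where $r_i=e^{-\varepsilon\Lambda N}$.
\item[(F2)] For $i\in I_2$ we have $|\xi_{l,i}-\xi_{0,i}|\leq r_i$, where $r_i=e^{-\gamma_iN-\kappa_1k}$.
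\item[(F3)] For $i\in I_3$ we have $\gamma_i\leq1/N$.
\end{itemize}
\end{defn*}

Neither the degree of the $f_l$ nor the size of $I_2$ and $I_3$ is restricted. Fix a family of level $k$. For $i\in I_1\cup I_2$, let $\Delta_i$ be the disc of radius $r_i$ about $\xi_{0,i}$. For large $k$ we have
\begin{equation}\label{radii}
r_i\leq R^{-1}e^{-Hn}\quad(i\in I_1\cup I_2),\qquad r_i^{\nu}\leq e^{-D\Lambda N-\kappa_1k}\quad(i\in I_1).
\end{equation}
By (\ref{Gbig}), all roots, all discs $\Delta_i$ and all sets $U_{v,n}$ lie in $\{|z|\leq e^{D\Lambda}\}$. On this disc, a product of at most $\nu s$ factors $X$ or $X-\xi_{0,i}$ is bounded by $W$.

For $c=(c_1,\dots,c_L)\in\ZZ^L$ put
$$ F_c=\prod_{l=1}^L(f_l/f_0)^{c_l}=1+\sum_{m\geq0}a_m(c)\,X^{-m-1}. $$
The coefficients $a_m(c)$ lie in $K$ and are integral outside $S$. By (F3), the roots with index in $I_3$ lie in the sets $U_{v,n}$. These sets consist of at most $|S|N$ discs in total. For each such disc $\Delta$, let $n_l(\Delta)$ be the number of $i\in I_3$ with $\xi_{l,i}\in\Delta$. Define
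$$ \Gamma=\Big\{c\in\ZZ^L:\ \sum_lc_l\,\big(n_l(\Delta)-n_0(\Delta)\big)=0\ \text{ for all such }\Delta\Big\}. $$
This is the kernel of a homomorphism to a free abelian group of rank at most $|S|N$. Hence
\begin{equation}\label{lattice}
\operatorname{rank}\Gamma\geq L-|S|N,\qquad\Gamma\cap p\ZZ^L=p\Gamma.
\end{equation}
For $c\in\Gamma$ and $v\in S$, the function $F_c$ is balanced in the sense of Lemma~\ref{LemResidue}, with respect to the discs of $U_{v,n}$ and the discs $\Delta_i$ with $v(i)=v$. We have no control on the size of $c$, but the estimate of that lemma does not depend on it.

\begin{prop}\label{PropFew}
There is a constant $C_1$, depending only on $\phi$, such that for large $k$ the image of $\Gamma$ under the homomorphism $c\mapsto F_c\bmod X^{-N-1}$ has at most $e^{C_1N}$ elements.
\end{prop}
\begin{proof}
For $0\leq m<N$, let $V_m$ be the set of values $a_m(c)$ for those $c\in\Gamma$ with $a_0(c)=\dots=a_{m-1}(c)=0$. This is an additive subgroup of $K$. The $V_m$ are the successive quotients in a filtration of the image, so the image has order $\prod_m|V_m|$.

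Let $m\geq\nu s$, and put $m'=m-\nu s$. Take $c\in\Gamma$ with $a_0(c)=\dots=a_{m-1}(c)=0$, and take $v\in S$. Let $t$ be the number of $i\in I_1$ with $v(i)=v$, and set
$$ h=h_{v,m'}\cdot X^{\nu(s-t)}\prod_{i\in I_1,\ v(i)=v}(X-\xi_{0,i})^\nu. $$
This polynomial is monic of degree $m$. Therefore $a_m(c)$ is the coefficient of $X^{-1}$ in $hF_c$, and we can bound it by Lemma~\ref{LemResidue}.

On a disc of $U_{v,n}$, the radius times the norm of $h$ is at most $RW\Theta_v^{-n}\beta_{v,m'}$, by Proposition~\ref{PropDiscs} and Lemma~\ref{LemNorm} (a). On a disc $\Delta_i$ we have $G_v\leq\gamma_i+(\log R)/N$, by (\ref{Grules}), (\ref{radii}) and Proposition~\ref{PropDiscs}. Lemma~\ref{LemNorm} (b) then gives $|h_{v,m'}|\leq Re^{\gamma_iN+\kappa k}$ on $\Delta_i$. For $i\in I_2$ we use the value of $r_i$. For $i\in I_1$ we use the factor $(X-\xi_{0,i})^\nu$ together with (\ref{radii}). In both cases
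$$ r_i\,\|h\|_{\Delta_i}\leq RWe^{(\kappa-\kappa_1)k}\leq RWe^{-Hn-\kappa k}\leq RW\Theta_v^{-n}\beta_{v,m'}. $$
So $|a|_v\leq RW\Theta_v^{-n}\beta_{v,m'}$ for all $a\in V_m$ and $v\in S$. For large $k$ we have $(RW)^{|S|}\leq e^{Hn/5}$, and then the product of these bounds over $v\in S$ is at most $e^{E_{m'}}$.

Let $q_K$ be the order of the constant field of $K$. The Riemann--Roch space of a divisor $\mathfrak d$ has dimension at most $\max\{0,\deg\mathfrak d+1\}$. As the elements of $V_m$ are integral outside $S$, we obtain $|V_m|\leq q_Ke^{E_{m'}}$.

For $m<\nu s$ we use the trivial bound $|a_m(c)|_v\leq e^{D\Lambda(m+1)}\leq W$, which gives $|V_m|\leq q_KW^{|S|}$. By Lemma~\ref{LemNorm} (c), the order of the image is at most $q_K^NW^{|S|\nu s}e^{\kappa N}$. For large $k$, this proves the assertion with $C_1=\log q_K+\kappa+1$.
\end{proof}

We next give a condition under which the image is large. Choose a place $v_0$ at which the height $\gamma$ occurs, and put
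$$ I_0=\{i: v(i)=v_0,\ \gamma_i=\gamma\}\subseteq I_1,\qquad b=|I_0|,\qquad Y=e^\gamma. $$
Since $\gamma>\log R$, formula (\ref{Gbig}) shows that the roots at $v_0$ have absolute value $Y$ if their index lies in $I_0$, and less than $Y$ otherwise. Let $|\cdot|_Y$ be the Gauss norm of radius $Y$ on $\CC_{v_0}[X]$, and set
$$ \pi_l=\prod_{i\in I_0}(X-\xi_{l,i}),\qquad\eta_l=Y^{-b}\,|\pi_l-\pi_0|_Y. $$
We call the family \emph{separated} at $v_0$ if $\eta_1,\dots,\eta_L$ are distinct, are all at least $e^{-\Lambda N/2}$, and lie in one interval $[\eta^{3/2},\eta]$ with $0<\eta<1$.

\begin{prop}\label{PropMany}
Let $k$ be large and let the family be separated. Then $F_c\not\equiv1\pmod{X^{-N-1}}$ for every $c\in\Gamma\setminus p\ZZ^L$.
\end{prop}
\begin{proof}
We work at $v_0$. Let $\mathcal O$ be the valuation ring of $\CC_{v_0}$. Choose $\xi$ with $|\xi|=Y$, and put $X=\xi Z$. For a series in $\mathcal O[[Z^{-1}]]$, let $\|\cdot\|$ be the supremum of the absolute values of its coefficients. The series $\omega_l=\pi_l/\pi_0-1$ lies in this ring and has norm $\eta_l$. Write
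$$ F_c=F^*\cdot(1+\omega),\qquad1+\omega=\prod_l(1+\omega_l)^{c_l}. $$
Thus $F^*$ collects the linear factors with index outside $I_0$.

Among the indices with $p\nmid c_l$, let $l$ be the one with the largest $\eta_l$. If $p\mid c_{l'}$, then
$$ \|(1+\omega_{l'})^{c_{l'}}-1\|\leq\eta_{l'}^p\leq\eta^2<\eta_l. $$
If $p\nmid c_{l'}$ and $l'\neq l$, the same norm equals $\eta_{l'}<\eta_l$. It follows that $\|\omega-c_l\omega_l\|<\eta_l$. Choose $\tau$ with $|\tau|=\eta_l$. Then $\omega/\tau$ lies in $\mathcal O[[Z^{-1}]]$, and its reduction $\sum_{j\geq1}u_jZ^{-j}$ is a nonzero proper fraction with denominator $\prod_{i\in I_0}(Z-\overline{\xi_{0,i}/\xi})$. This denominator has degree $b$ and nonzero constant term. So the $u_j$ satisfy a linear recurrence of order $b$ which can be run in both directions, and no $b$ consecutive terms vanish. Choose $m$ with $N-b\leq m<N$ and $u_{m+1}\neq0$.

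Let $t$ be the number of $i\in I_1\setminus I_0$ with $v(i)=v_0$. For large $k$ we have $m\geq\nu t$, and we put
$$ h=X^{m-\nu t}\prod_{i\in I_1\setminus I_0,\ v(i)=v_0}(X-\xi_{0,i})^\nu. $$
All zeros and poles of $h$ and $F^*$ in $\CC_{v_0}$ have absolute value less than $Y$. Hence $h/\xi^m$ reduces to $Z^m$, and $F^*$ reduces to $1$. Writing $\coef{\cdot}$ for the coefficient of $X^{-1}$, we conclude that
\begin{equation}\label{lower}
|\coef{hF^*\omega}|=Y^{m+1}\eta_l\geq e^{\Lambda N/2-\Lambda s}.
\end{equation}

On the other hand, $F^*$ is balanced with respect to the discs of $U_{v_0,n}$ and the discs $\Delta_i$ at $v_0$ with $i\notin I_0$. On each of these, the radius times the norm of $h$ is at most $WR^N$:
\begin{itemize}
\item on a disc of $U_{v_0,n}$, both $|z|$ and the radius are at most $R$;
\item on $\Delta_i$ with $i\in I_2$, we have $|z|\leq Re^{\gamma_i}$ and $r_i\leq e^{-\gamma_iN}$;
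\item on $\Delta_i$ with $i\in I_1\setminus I_0$, we have $|h|\leq r_i^\nu WY^N\leq W$ by (\ref{radii}).
\end{itemize}
Lemma~\ref{LemResidue} gives $|\coef{hF^*}|\leq WR^N\leq We^{\Lambda N/4}$. For large $k$ this is smaller than the right hand side of (\ref{lower}), so $\coef{hF_c}\neq0$. Since $\deg h<N$, one of $a_0(c),\dots,a_{N-1}(c)$ is nonzero.
\end{proof}

\begin{lemma}\label{LemRigid}
There is a constant $C_0$, depending only on $\phi$, such that for large $k$ every separated family of level $k$ has $L\leq C_0N$.
\end{lemma}
\begin{proof}
By Proposition~\ref{PropMany} and (\ref{lattice}), the kernel of $c\mapsto F_c\bmod X^{-N-1}$ on $\Gamma$ is contained in $p\Gamma$. So the image has at least $p^{L-|S|N}$ elements. By Proposition~\ref{PropFew}, we may take $C_0=|S|+C_1/\log p$.
\end{proof}

\section{Conjugates of points with small height}\label{SecProof}

We now build a separated family from the characteristic polynomials of multiples $\phi_a(x)$. Its size will be proportional to $\Lambda N$, with a factor independent of $\Lambda$. For large $\Lambda$, this contradicts Lemma~\ref{LemRigid}.

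\begin{proof}[\textbf{Proof of Theorem~\ref{ThmSpread}}]
Suppose that the theorem fails for $B$. Then there are nontorsion points $x_j$ with
$$ \mu(x_j)<1/j,\qquad\lambda_1(x_j)+\dots+\lambda_j(x_j)\leq B\lambda_1(x_j). $$
Here $0<\lambda_1(x_j)<1/j$. After passing to a subsequence, all the limits
$$ g_i=\lim_{j\to\infty}\lambda_i(x_j)/\lambda_1(x_j) $$
exist. They satisfy $1=g_1\geq g_2\geq\cdots$ and $\sum_ig_i\leq B$.

\medskip\noindent\emph{Step 1: choice of the parameters.}
Put
$$ \alpha=\frac{\log q}{9BH},\qquad M=\max_{v\in S}q_v^B. $$
Choose $s\geq1$ with $g_s>g_{s+1}$ and $\sum_{i>s}g_i\leq\alpha/(8D)$. Put $\varepsilon=\min\{1/4,\alpha/(4s)\}$, and choose an integer $J\geq1$ with $(3/2)^J\varepsilon\geq1/2$. Then choose $\Lambda\geq4\log R$ with
\begin{equation}\label{Lambda}
\alpha\Lambda\geq(C_0+1)\,J\log M.
\end{equation}

Next we choose $k$. Let $u(k)$ be the number of $i$ with $g_i\geq1/(2D\Lambda Q^k)$. Summing a geometric series for each $i$, we find
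$$ \sum_{k\geq1}u(k)\,Q^{-k}\leq4D\Lambda\sum_ig_i<\infty. $$
Hence $\liminf_k k\,u(k)Q^{-k}=0$. So there are arbitrarily large $k$ for which $u=u(k)$ satisfies $u\geq s$ and
\begin{equation}\label{choicek}
u\cdot(\kappa_1k+D\Lambda+\log M)\leq\alpha\Lambda N/2.
\end{equation}
Put $n'=\lfloor\Lambda N/(4BH)\rfloor$. We fix such a $k$, so large that Lemma~\ref{LemRigid} applies and that
\begin{equation}\label{choicek2}
n'\log q\geq2\alpha\Lambda N,\qquad R^Be^{BD\Lambda}\leq e^{\Lambda N/4},\qquad NJ\log M>\log B.
\end{equation}
By the definition of $u$, we have $g_u\geq1/(2D\Lambda N)>g_{u+1}$.

Finally we choose $x=x_j$. Let $f$ be its minimal polynomial, and write $\lambda_i=\lambda_i(x)$. Define the integer $t$ by $\Lambda\leq D^t\lambda_1<D\Lambda$, and put $\gamma_i=D^t\lambda_i$. For sufficiently large $j$ we have $j>B$, $t\geq n'$, $\mu(x)<\log2$, and
\begin{equation}\label{choicej}
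\lambda_s>\lambda_{s+1},\qquad\lambda_u>\lambda_{u+1},\qquad\gamma_{u+1}\leq1/N,\qquad\gamma_i\leq2D\Lambda g_i\quad(i\leq u).
\end{equation}
Since $j>B$, at most $B$ of the $\lambda_i$ equal $\lambda_1$.

At a place $v\notin S$, the heights of the conjugates add up to the logarithm of the Gauss norm of $f$. This is an integer multiple of $\log q_v$, so it vanishes because $\mu(x)<\log2$. Thus $f$ is integral outside $S$. We number the conjugates at the places of $S$ as $(v(i),\xi_i)$, in such a way that $\xi_i$ has height $\lambda_i$.

Let
$$ \cA=\{T^t+T^{t-n'}a':\ a'\in\FF_q[T],\ \deg a'<n'\}. $$
This set has $q^{n'}\geq e^{2\alpha\Lambda N}$ elements. For $a\in\cA$, let $f_a\in K[X]$ be the characteristic polynomial of $\phi_a(x)$ in $K(x)/K$. It is integral outside $S$. Its roots at the places of $S$ are the $\phi_a(\xi_i)$, and these have height $\gamma_i$ by (\ref{Grules}).

\medskip\noindent\emph{Step 2: many of the $f_a$ form a family of level $k$.}
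Put
$$ I_1=\{i:i\leq s\},\qquad I_2=\{i:s<i\leq u\},\qquad I_3=\{i:i>u\}, $$
and define $r_i$ for $i\leq u$ as in (F1) and (F2). Call $a,a'\in\cA$ equivalent if
$$ |\phi_a(\xi_i)-\phi_{a'}(\xi_i)|\leq r_i\qquad\text{for all }i\leq u. $$
The roots of an irreducible factor of $f$ over $K_v$ all have the same height. By (\ref{choicej}), each of $I_1$ and $I_2$ is therefore a union of full sets of roots of such factors. A factor of degree $w$ accounts for $w$ indices. They all impose the same condition, and that condition takes place in an extension of $K_v$ of degree $w$. As $|\phi_a(\xi_i)|\leq e^{D\Lambda}$, Lemma~\ref{LemIndex} bounds the number of equivalence classes by $\prod_{i\leq u}(Me^{D\Lambda}/r_i)$. The logarithm of this product is at most
$$ s\varepsilon\Lambda N+2D\Lambda N\sum_{i>s}g_i+u\,(\kappa_1k+D\Lambda+\log M)\leq\Big(\frac14+\frac14+\frac12\Big)\alpha\Lambda N, $$
by (\ref{choicek}), (\ref{choicej}) and the choice of $s$ and $\varepsilon$. So some class $\cA'$ has at least $e^{\alpha\Lambda N}$ elements. The polynomials $f_a$ for any nonempty list of elements of $\cA'$ satisfy (F0)--(F3).

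\medskip\noindent\emph{Step 3: the largest roots take many positions.}
Put $v_0=v(1)$, and define $I_0$, $b$ and $Y$ as in Section~\ref{SecRigid}. Then $1\in I_0$ and $b\leq B$. The polynomials
$$ \pi_a=\prod_{i\in I_0}(X-\phi_a(\xi_i)) $$
lie in $K_{v_0}[X]$, because $I_0$ is again a union of full sets of roots. For $a,a'\in\cA'$, put
$$ \operatorname{dist}(a,a')=Y^{-b}\,|\pi_a-\pi_{a'}|_Y. $$
This function satisfies the ultrametric inequality. It is at most $e^{-\varepsilon\Lambda N}$, since $I_0\subseteq I_1$.

Put $\sigma=R^{-1}e^{-Hn'}$. The difference of distinct elements $a,a'\in\cA$ has degree at least $t-n'$. Hence $\phi_{a-a'}(\xi_1)$ has height at least $\Lambda D^{-n'}>D^{-n'}\log R$, and Proposition~\ref{PropDiscs} gives
\begin{equation}\label{apart}
|\phi_a(\xi_1)-\phi_{a'}(\xi_1)|>\sigma.
\end{equation}
Now fix $a$, and suppose that $\operatorname{dist}(a,a')<e^{-\Lambda N/2}$. The point $\phi_{a'}(\xi_1)$ is a root of $\pi_{a'}$ of absolute value $Y$. So (\ref{choicek2}) gives
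$$ |\pi_a(\phi_{a'}(\xi_1))|<Y^be^{-\Lambda N/2}\leq R^{-B}e^{-\Lambda N/4}\leq\sigma^B\leq\sigma^b. $$
Thus $\phi_{a'}(\xi_1)$ lies within $\sigma$ of one of the $b$ roots of $\pi_a$. By (\ref{apart}), this happens for at most $B$ values of $a'$. Consequently $\cA'$ has a subset $\cA''$ with at least $e^{\alpha\Lambda N}/B$ elements, in which the distances between distinct elements all lie in
\begin{equation}\label{range}
[\,e^{-\Lambda N/2},\ e^{-\varepsilon\Lambda N}\,].
\end{equation}

\medskip\noindent\emph{Step 4: a large separated family.}
For any $r>0$, consider the polynomials in $K_{v_0}[X]$ of degree less than $b$ with $|\cdot|_Y\leq r$, modulo those with $|\cdot|_Y<r$. This quotient group has at most $q_{v_0}^b\leq M$ elements. So at most $M$ elements of $\cA''$ are pairwise equidistant. By Lemma~\ref{LemTree}, some $a_0\in\cA''$ has at least $(\alpha\Lambda N-\log B)/\log M$ different distances to the other elements of $\cA''$.

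The range (\ref{range}) is covered by the $J$ intervals $[\eta^{3/2},\eta]$ with $\eta=\exp(-(3/2)^i\varepsilon\Lambda N)$ and $0\leq i<J$. One of them contains
$$ L\geq\frac{\alpha\Lambda N-\log B}{J\log M}>C_0N $$
of these distances, by (\ref{Lambda}) and (\ref{choicek2}). Choose $a_1,\dots,a_L\in\cA''$ which realise them. Then $f_{a_0},\dots,f_{a_L}$ is a separated family of level $k$. This contradicts Lemma~\ref{LemRigid}.
\end{proof}

\begin{proof}[\textbf{Proof of Addendum~\ref{AddSharp}}]
Let $K=\FF_q(T)$ and $\phi_T=TX+X^q$. For $j\geq1$ consider the monic polynomial
$$ f_j=(X^{q-1}-T^2)\,\phi_{T^j}(X)-X\in\FF_q[T][X] $$
of degree $q^j+q-1$. None of its roots escapes at a finite place. We work at $\infty$, where $|T|=q$.

Choose $\varpi$ with $\varpi^{q-1}=-T$. Then $\phi_T(\varpi w)=\varpi\psi(w)$, where $\psi(w)=T(w-w^q)$. The map $\psi$ sends each residue class of $\mathcal O=\FF_q[[1/T]]$ bijectively onto $\mathcal O$, and it multiplies distances in that class by $q$. So $G_\infty$ vanishes on $\varpi\mathcal O$. Moreover the iterate $\psi^j$ has $q^j$ inverse branches $\mathcal O\to\mathcal O$, which are contractions with disjoint images. For $w\in\mathcal O$, the equation $f_j(\varpi w)=0$ reads
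$$ \psi^j(w)=-\frac{w}{T^2+Tw^{q-1}}. $$
The right hand side maps $\mathcal O$ into $\mathcal O$ and does not increase distances. By the fixed point theorem, each branch gives a solution. Hence $f_j$ has $q^j$ distinct roots in $\varpi\mathcal O$.

Put $r=q^{2/(q-1)}>|\varpi|$. In the Gauss norm of radius $r$, the polynomial $f_j$ equals $(X^{q-1}-T^2)X^{q^j}$ up to a smaller term. So its other $q-1$ roots have absolute value $r$, and therefore height $\log r$. Let $x_j$ be one of them. It has at most $q-1$ escaping conjugates, and $0<\mu(x_j)\leq2\log q$. The $x_j$ are distinct, because
$$ |x_j^{q-1}-T^2|=|x_j/\phi_{T^j}(x_j)|=r^{1-q^j}. $$
Only finitely many points have bounded degree and bounded canonical height. So the degrees of the $x_j$ tend to infinity.
\end{proof}

\appendix
\section{Three ultrametric lemmas}

Let $\mathcal D$ be a finite list of discs in $\CC_v$, and let $r(\Delta)>0$ denote the radius of $\Delta\in\mathcal D$. We call $F\in\CC_v(X)$ \emph{balanced} with respect to $\mathcal D$ if $F=\prod_{\Delta\in\mathcal D}F_\Delta$, where each $F_\Delta$ is a quotient of two monic polynomials of equal degree with all roots in $\Delta$. As before, $\coef{\cdot}$ denotes the coefficient of $X^{-1}$ in the expansion at infinity.

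\begin{lemma}\label{LemResidue}
If $F$ is balanced with respect to $\mathcal D$, then every $h\in\CC_v[X]$ satisfies
$$ |\coef{hF}|\leq\max_{\Delta\in\mathcal D}\ r(\Delta)\,\|h\|_\Delta. $$
\end{lemma}
\begin{proof}
If two discs meet, one contains the other, and we may combine their factors. So assume that the discs are disjoint. A point $z\notin\Delta$ has the same distance to all points of $\Delta$, whence $|F_\Delta(z)|=1$. Thus $|F|=1$ outside the discs.

The coefficient $\coef{hF}$ is the sum of the residues of $hF$ at its poles in $\CC_v$, and these lie in the discs. Let $\Delta$ have centre $z_0$. Take $r'>r(\Delta)$ in the value group, so close to $r(\Delta)$ that the disc of radius $r'$ about $z_0$ meets no other member of $\mathcal D$. The sum of the residues in $\Delta$ is the coefficient of $(X-z_0)^{-1}$ in the Laurent expansion of $hF$ on the circle $|z-z_0|=r'$. By Cauchy's inequality, it is at most $r'$ times the supremum of $|h|$ on this circle. Now let $r'$ tend to $r(\Delta)$.
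\end{proof}

\begin{lemma}\label{LemIndex}
Let $E/K_v$ be an extension of degree $w$, and let $0<r_2\leq r_1$. Then the group $\{z\in E:|z|_v\leq r_2\}$ has index at most $(q_vr_1/r_2)^w$ in $\{z\in E:|z|_v\leq r_1\}$.
\end{lemma}
\begin{proof}
Let $w_1$ be the ramification index and $w_2$ the residue degree, so that $w=w_1w_2$. At most $1+w_1\log(r_1/r_2)/\log q_v$ absolute values of elements of $E$ lie in $(r_2,r_1]$. Each of them contributes a factor $q_v^{w_2}$ to the index.
\end{proof}

\begin{lemma}\label{LemTree}
Let $M\geq2$, and let $\mathcal Z$ be a finite nonempty ultrametric space in which at most $M$ points are pairwise equidistant. Then some point of $\mathcal Z$ has at least $\log|\mathcal Z|/\log M$ different distances to the other points.
\end{lemma}
\begin{proof}
We use induction on $|\mathcal Z|$, the case of one point being clear. Let $\rho>0$ be the diameter. Having distance less than $\rho$ is an equivalence relation. Points in different classes have distance $\rho$, so there are at least $2$ and at most $M$ classes. Apply the induction hypothesis to a class with at least $|\mathcal Z|/M$ elements. The resulting point has the additional distance $\rho$ to the other classes.
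\end{proof}

\end{document}
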